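\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sigmatwo}{\ensuremath{\Sigma_2^p}}
\newcommand{\prob}[3]{\smallskip\par\noindent{\bf Name:} #1\par\noindent{\bf Given:} #2\par\noindent{\bf Question:} #3\par\smallskip}

\title{Simple Proofs for Very Hard Electoral Control Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Electoral control asks whether a chair can make a candidate win by adding or
deleting candidates or voters. Fitzsimmons, Hemaspaandra, Hoover, and
Narv\'aez showed that seven control problems for Kemeny, Young, and Dodgson
elections are \sigmatwo-complete. We give a short, self-contained proof of all
seven results. Every reduction starts from the same graph problem, and for
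each election system one construction handles both adding and deleting. The
same approach also shows that Kemeny control by adding voters and by deleting
voters are \sigmatwo-complete for complete votes.
\end{abstract}

\section{Introduction}

The outcome of an election depends on who runs and who votes, and whoever
organizes the election may have a say in both. Bartholdi, Tovey, and
Trick~\cite{btt92} began the study of how hard it is to exploit this power,
which is known as control.

For some important election systems it is already hard to tell who won. The
winner problems for Dodgson~\cite{hhr97}, Young~\cite{rsv03}, and
Kemeny~\cite{hsv05} are complete for parallel access to NP. Fitzsimmons,
Hemaspaandra, Hoover, and Narv\'aez~\cite{fhhn} showed that control for these
systems reaches the second level of the polynomial hierarchy. Their proof,
which is the only one we know of, takes a different route for each system. For
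Kemeny it passes through new versions of Vertex-Cover and Feedback-Arc-Set,
with separate reductions from quantified formulas for adding and for deleting.
For Young it passes through new versions of Independent-Set, and it needs a
further transformation from~\cite{rsv03} to keep unwanted candidates from
winning. For Dodgson it encodes a quantified formula directly in six blocks of
voters, which are then reworked to allow arbitrary deletions.

We show that one question is enough: can we remove $k$ vertices from a graph so
that no independent set of size $r$ remains? Our contributions are the
following.

\begin{itemize}
\item For Kemeny, we use that adding the reverse of an arc has the same effect
on optimal rankings as deleting the arc. So the adding cases need no
construction of their own.

\item For Young and for Dodgson, we build one election with three contenders.
Two of them, $p$ and $d$, have scores that can be read off directly, and they
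tie when exactly $k$ vertices are removed. A chair who deletes supports $p$,
and a chair who adds supports $d$. In both cases the comparison between $p$ and
$d$ forces the chair to spend the whole budget on vertices. The third
contender, $q$, beats them both exactly when an independent set of size $r$
remains.

\item Forcing the budget in this way also settles Kemeny control by adding and
by deleting voters with complete votes. Fitzsimmons and
Hemaspaandra~\cite{fh21} report these cases as open, and we know of no later
solution.
\end{itemize}

Several ingredients are borrowed, and we credit each one where it is used. The
only hardness result that we assume is that of QSAT$_2$.

\section{Preliminaries}

An election has a set of candidates and a collection of voters, each of whom
ranks all the candidates. We write $N(a,c)$ for the number of voters who prefer
$a$ to $c$. The \emph{margin} of $a$ over $c$ is $N(a,c)-N(c,a)$. A candidate
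is a \emph{Condorcet winner} if its margins over all other candidates are
positive, and a \emph{weak Condorcet winner} if they are nonnegative. Inside a
vote, a set stands for its members in a fixed order, and ``$\cdots$'' stands
for the remaining candidates.

The \emph{distance} of a ranking from an election is the sum of $N(c,a)$ over
all pairs in which the ranking puts $a$ above $c$. Up to an additive constant,
this is the sum of the margins of the pairwise majorities that the ranking
contradicts. The \emph{Kemeny} winners are the candidates that come first in
some ranking of minimum distance. \emph{Kemeny$'$}~\cite{dkns01} is the same
rule, except that a vote may list only some of the candidates, and then counts
only for the pairs that it lists.

The \emph{Young} score of a candidate is the largest size of a subcollection of
the voters in which it is a weak Condorcet winner. The highest scores win.

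The \emph{Dodgson} score of a candidate is the least number of swaps of
adjacent candidates in votes that make it a Condorcet winner. The lowest scores
win.

Constructive control by adding candidates for an election system $\mathcal E$
is the following problem.

\prob{$\mathcal E$-CCAC}{Registered and unregistered candidates, votes over all
of them, a limit, and a preferred registered candidate.}{Can the chair make the
preferred candidate one of the winners by adding a set of unregistered
candidates whose size is at most the limit?}

In CCAV the chair adds unregistered voters instead. In CCDC and CCDV the chair
deletes candidates and voters, respectively, again up to a limit. CCDC$^*$ is
the version of CCDC in which the input says which candidates may be deleted.

We use McGarvey's construction~\cite{mcg53}. If $R$ ranks the candidates other
than $a$ and $c$, then the two votes $(a>c>R)$ and $(R^{\rm rev}>a>c)$ raise
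the margin of $a$ over $c$ by 2 and affect no other pair. So by adding
polynomially many voters to an election, we can obtain any polynomially bounded
margins that have the same parity as its number of voters.

\paragraph{Computational Complexity}
Hardness for $\sigmatwo={\rm NP}^{\rm NP}$ is with respect to polynomial-time
many-one reductions. The problem QSAT$_2$ is
\sigmatwo-complete~\cite{sto76,wra76}: given a 3cnf formula $\phi$ in variables
$x_1,\dots,x_n$ and further variables $y_1,y_2,\dots$, is there an assignment
to the $x$-variables under which $\phi$ is unsatisfiable?

\section{Complexity Results}

This section proves the following theorem.

\begin{theorem}[\cite{fhhn}]\label{thm:main}
The following problems are \sigmatwo-complete.
\begin{enumerate}
\item Kemeny-CCAC and Kemeny-CCDC$^*$, both even for four voters, and
Kemeny$'$-CCAV.
\item Young-CCAV and Young-CCDV.
\item Dodgson-CCAC and Dodgson-CCDC.
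\end{enumerate}
\end{theorem}

(In~\cite{fhhn} the four-voter restriction is stated only for CCDC$^*$.) The
upper bounds are immediate.

\begin{observation}\label{obs:upper}
For Kemeny, Kemeny$'$, Young, and Dodgson, all the control problems defined
above are in \sigmatwo.
\end{observation}

Indeed, we guess the chair's action and compute the winners with an NP oracle.
Binary search gives each Young or Dodgson score, and it gives the least
distance of a ranking with a given candidate first.

For the lower bounds, let $G=(V,E)$ be a graph and $r$ a positive integer. Call
$W\subseteq V$ a \emph{blocker} if $G-W$ has no independent set of size $r$.

\prob{Independent-Set-Blocker}{A graph $G=(V,E)$ with $E\neq\emptyset$, and
positive integers $k$ and $r$ with $k+r\le |V|$.}{Does $G$ have a blocker of
size at most $k$?}

Up to complementing the graph, this is Rutenburg's
Generalized-Node-Deletion~\cite{rut94}, which~\cite{fhhn} uses for Young. Its
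hardness is known (see also~\cite{cgk25,gw25}). We include a proof, based on
the usual clause graph of Karp~\cite{kar72}, to keep the argument
self-contained.

\begin{lemma}\label{lem:blocker}
Independent-Set-Blocker is \sigmatwo-hard.
\end{lemma}

\begin{proof}
Take a QSAT$_2$ instance $\phi$ with $n\ge1$ $x$-variables and $m\ge1$ clauses.
Let $k=n$ and $r=n+m$. The graph $G$ has a vertex for each of the $3m$
occurrences of literals in $\phi$. For each $i\le n$ it also has a set $Q_i$ of
$r$ vertices, namely the \emph{literal vertices} $x_i$ and $\overline{x_i}$ and
$r-2$ \emph{padding vertices}. We join
\begin{itemize}
\item two occurrences if they are in the same clause or are complementary,
\item each literal vertex to the occurrences of its complement, and
\item each padding vertex of $Q_i$ to every vertex outside $Q_i$.
\end{itemize}
Note that $E\ne\emptyset$ and $|V|=nr+3m\ge k+r$.

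Suppose $\phi$ is unsatisfiable under some assignment to the $x$-variables, and
let $W$ consist of the $n$ false literal vertices. An independent set of $G-W$
with a padding vertex lies in some $Q_i-W$, and so has size less than $r$. An
independent set of size $r$ without padding vertices would consist of the $n$
true literal vertices and one occurrence from each clause, with no two
complementary. It would extend the assignment to one that satisfies $\phi$. So
$W$ is a blocker.

Conversely, let $W$ be a blocker of size at most $n$. The $Q_i$ are $n$
disjoint independent sets of size $r$, so $W$ has exactly one vertex in each
and no other vertices. For each $i$, choose a literal vertex in $Q_i-W$ and
make it true. If this assignment extended to one that satisfies $\phi$, then
the chosen vertices and one true occurrence from each clause would form an
independent set of size $r$ in $G-W$.
\end{proof}

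From now on we fix an instance $(G,k,r)$ and let $s=|V|-k$, so that $s\ge r$.
We write $E_v$ for the set of edges incident with $v$. Supersets of blockers
are blockers, so we may equally well ask for a blocker of size exactly $k$.

\subsection{Kemeny}

The \emph{cost} of a ranking of the nodes of a digraph is the number of
\emph{backward} arcs, i.e., arcs $(x,y)$ with $y$ ranked above $x$. A node
\emph{leads} the digraph if it comes first in some ranking of minimum cost.

Form $H$ from $G$ by adding an isolated vertex $u$, and then an independent set
$I$ of $r$ new vertices, each adjacent to all of $V\cup\{u\}$. (This graph
appears in a footnote of~\cite{fhhn}, for deletion only.) Let $\Gamma$ be
Karp's digraph~\cite{kar72} for $H$. It has nodes $v,v'$ and an arc $(v,v')$
for each vertex $v$ of $H$, and arcs $(v',w)$ and $(w',v)$ for each edge
$\{v,w\}$ of $H$. Let $p=u'$. For $W\subseteq V$, let
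\[
\Gamma_W^-=\Gamma-\{(v,v')\mid v\in W\}
\qquad\text{and}\qquad
\Gamma_W^+=\Gamma+\{(v',v)\mid v\in W\}.
\]

\begin{lemma}\label{lem:lead}
For $W\subseteq V$, the following are equivalent: $p$ leads $\Gamma_W^+$; $p$
leads $\Gamma_W^-$; $W$ is a blocker.
\end{lemma}

\begin{proof}
Exactly one of two opposite arcs is backward, so every ranking costs exactly
$|W|$ more in $\Gamma_W^+$ than in $\Gamma_W^-$. This gives the first
equivalence. For the second we work in $\Gamma_W^-$, following~\cite{kar72}
and~\cite{hsv05}.

Given a ranking, let $X$ be the set of vertices $v$ of $H-W$ such that a
backward arc leaves $v$ or $v'$. Then $|X|$ is at most the cost, and $u\in X$
if $p$ comes first. Each edge $\{v,w\}$ of $H-W$ gives a cycle
$v\to v'\to w\to w'\to v$, which has a backward arc. So $X$ is a vertex cover
of $H-W$.

Conversely, given a vertex cover $X$ of $H-W$, let $Y=X\cup W$ and let $J$ be
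the set of the other vertices of $H$, which is independent. The backward arcs
of the ranking $(Y'>J>J'>Y)$ are exactly the arcs $(v,v')$ with $v\in X$. If
$u\in X$, we can put $p$ first.

So $p$ leads if and only if some minimum vertex cover of $H-W$ contains $u$,
i.e., some maximum independent set of $H-W$ omits $u$. Every maximal
independent set of $H-W$ is either $I$ or consists of $u$ and an independent
set of $G-W$. Hence $p$ leads if and only if $I$ is maximum, which says that
$W$ is a blocker.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
In all three reductions the limit is $k$ and the preferred candidate is $p$.

For Kemeny$'$-CCAV, the candidates are the nodes of $\Gamma$. Each arc $(x,y)$
of $\Gamma$ gives a registered voter $(x>y)$, and each $v\in V$ gives an
unregistered voter $(v'>v)$. After the voters for $W$ are added, the distance
of a ranking is its cost in $\Gamma_W^+$, and Lemma~\ref{lem:lead} applies.

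For candidate control we use the four-voter election of Dwork et
al.~\cite{dkns01}. Its candidates are the nodes and the arcs of a loopless
digraph. The first vote lists the nodes, each followed by its outgoing arcs.
The second vote reverses the first, except that each node stays just ahead of
its outgoing arcs. The third and fourth votes are formed in the same way, with
each node just behind its incoming arcs. So for each arc $a=(x,y)$, the margins
of $x$ over $a$ and of $a$ over $y$ are 2, and all other pairs are tied.

Any ranking of the candidates contradicts at least one majority for each arc
that is backward in the induced ranking of the nodes. Any ranking of the nodes
can be extended to meet this bound, with the same first element, by putting
each arc just after its tail. So a node is a Kemeny winner if and only if it
leads the digraph. Removing an arc from the candidates yields the margins for
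the digraph without that arc.

For CCDC$^*$, take the election for $\Gamma$ and let the arcs $(v,v')$,
$v\in V$, be the deletable candidates. For CCAC, take the election for
$\Gamma_V^+$ and let the arcs $(v',v)$, $v\in V$, be the unregistered
candidates. The chair can reach exactly the digraphs $\Gamma_W^-$,
respectively $\Gamma_W^+$, with $|W|\le k$. Again Lemma~\ref{lem:lead} applies.
\end{proof}

\subsection{Young}

As in~\cite{rsv03,fhhn}, vertices become voters and edges become candidates. We
need two facts about an election with $t$ voters. The Young score of $a$ is at
most $2N(a,c)$ for every $c\neq a$. And if $a$ is first in $i$ votes, then its
score is at least $\min(2i,t)$, since we can keep those votes and up to $i$
others.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
The candidates are $E\cup\{p,d,q\}$, and the voters are as follows.
\begin{center}
\begin{tabular}{c|l|l}
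Type & Number of voters & Vote\\ \hline
1 & one for each $v\in V$ & $d>E_v>q>\cdots$\\
2 & $r-1$ & $p>E>q>d$\\
3 & $s-r+1$ & $p>d>q>E$\\
4 & $s-r+1$ & $E>q>p>d$\\
5 & one & $q>p>d>E$
\end{tabular}
\end{center}
For CCDV, the preferred candidate is $p$ and the limit is $k$. For CCAV, the
preferred candidate is $d$, the Type-1 voters are the unregistered ones, and
the limit is $s$.

\emph{The chair's options.}
In every vote, $p$ is first or below $q$, and $d$ is first or below $p$. So if
control leaves $t$ votes, with $p$ first in $i$ and $d$ first in $j$ of them,
the scores of $p$ and $d$ are $\min(2i,t)$ and $\min(2j,t)$. As $i+j\le t$, the
one with fewer first places has the strictly lower score. Now $p$ is first in
the $s$ votes of Types~2 and~3, and $d$ is first in the votes of Type~1. So in
CCDV the chair must delete $k$ voters of Type~1, and in CCAV the chair must add
$s$ of them. Either way the budget is used up, and the result is the election
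above without the Type-1 voters of some set $W$ of $k$ vertices. Every such $W$
can be obtained.

This election has $3s-r+2\ge 2s+2$ voters, so $p$ and $d$ both have score $2s$.
Each edge is preferred to $d$ only by the $s$ voters of Types~2 and~4, so it
has score at most $2s$. It remains to show that $q$ has score greater than $2s$
if and only if $W$ is not a blocker.

\emph{The score of $q$.}
Given an independent set of size $r$ in $G-W$, keep its $r$ voters and all
voters of Types~2--5. Of these $2s+2$ voters, $s$ prefer $p$ to $q$, $s+1$
prefer $d$ to $q$, and at most $s+1$ prefer any given edge to $q$. So $q$ has
score at least $2s+2$.

Conversely, let $q$ be a weak Condorcet winner for a collection $S$ of more
than $2s$ voters. Only the $s+1$ voters of Types~2, 4, and~5 prefer $q$ to $d$,
so $S$ contains all of them and $|S|\le 2s+2$. We may assume that $|S|=2s+2$,
since if $|S|$ is odd then all margins of $q$ are positive and we can add any
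voter. At most $s-r+1$ of the other $s+1$ voters in $S$ are of Type~3, so at
least $r$ are of Type~1. Every edge is preferred to $q$ by the $s$ voters of
Types~2 and~4, and hence by at most one Type-1 voter in $S$. So the vertices of
these Type-1 voters form an independent set of size at least $r$ in $G-W$.
\end{proof}

\subsection{Dodgson}

In an election with $2h-1$ voters, the \emph{deficit} of $a$ against $c$ is
$\max(0,h-N(a,c))$. Deficits do not change when other candidates are added or
deleted. The Dodgson score of $a$ is at least its total deficit. Equality holds
exactly when $a$ can be made a Condorcet winner \emph{without waste}, i.e., by
swaps that each move $a$ above a candidate against whom it still has a deficit.
Reductions that forbid waste go back to~\cite{btt89}. From~\cite{fhhn} we take
the ideas of buffer candidates and of a copied candidate whose score sets the
bar for $p$.

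\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $T=|E|+r+1$. By adding fewer than $k$ parallel edges, which leaves the
independent sets unchanged, we may assume that $T=Mk$ for an integer $M$. Start
with the candidates $\{p,q\}\cup D\cup V\cup E$, where $D$ is
$d_1>\dots>d_{s+1}$, and the following voters.
\begin{center}
\begin{tabular}{c|l|l}
Type & Number of voters & Vote\\ \hline
1 & one for each $v\in V$ & $p>E_v>v>q>\cdots$\\
2 & one for each $e\in E$ & $e>q>\cdots$\\
3 & $M$ & $V>p>\cdots$\\
4 & $T-1$ & $q>p>D>\cdots$
\end{tabular}
\end{center}
If the number of voters is even, add an arbitrary one. A deficit of
$\delta\ge1$ is the same as losing by the margin $2\delta-1$. So McGarvey's
construction lets us add voters until the positive deficits are as follows.
\begin{itemize}
\item $q$ has deficit $r$ against $p$ and deficit 1 against each edge.
\item $p$ has deficit $M$ against each vertex.
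\item Each $d_i$ has deficit $T-1$ against $p$ and deficit 1 against $q$.
\item In every other pair, the candidate that is later in $(p>q>D>V>E)$ has
deficit $T$ against the earlier one.
\end{itemize}
Let $2h-1$ be the resulting number of voters. No deficit exceeds $h$, so
$h\ge T$.

Finally, add one buffer candidate $b$. Put $b$ directly above $q$ in every vote
that prefers $p$ to $q$ and is not of Type~1, and put $b$ last in all other
votes. There are $N(p,q)-|V|=h-1+r-|V|<h$ votes of the first kind, so nobody
has a deficit against $b$. Every voter prefers $p$ to $b$, so $b$ has deficit
$h\ge T$ against $p$.

For CCDC, the preferred candidate is $p$ and the limit is $s$. For CCAC, the
preferred candidate is $d_1$, the unregistered candidates are $V$, and the
limit is $k$.

\emph{The chair's options.}
Let $W$ be the set of vertices that are \emph{present} after control. The score
of $p$ is $M|W|$, since this is its total deficit and $p$ can move to the top
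of the Type-3 votes. Some member of $D$ is present, because $|D|>s$. The first
such member has score at most $T$, since it can pass $p$ in all Type-4 votes
and then pass $q$, if present, in one of them. When $q$ is present, this score
is exactly $T$.

So in CCDC the chair needs $M|W|\le T$, i.e., $|W|\le k$, and must delete $s$
vertices. In CCAC the chair needs $M|W|\ge T$, and must add $k$ vertices.
Either way the budget is used up, $|W|=k$, and all candidates outside $V$ are
present. Every such $W$ can be obtained.

In this election $p$ and $d_1$ both have score $T$. Every candidate other than
$q$ has total deficit at least $T$, and $q$ has total deficit $|E|+r=T-1$. It
remains to show that $q$ can be made a Condorcet winner without waste if and
only if $W$ is not a blocker.

\emph{The score of $q$.}
Given an independent set of size $r$ in $G-W$, move $q$ to the top of the $r$
corresponding Type-1 votes. The vertices of the set are not present as
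candidates, so $q$ passes $p$ exactly $r$ times and otherwise passes only
edges, each at most once. Let $q$ pass each remaining edge in that edge's
Type-2 vote. Nothing is wasted.

Conversely, without waste $q$ passes $p$ in $r$ votes, passes each edge exactly
once, and passes nobody else. To pass $p$ in a vote, it must pass everyone in
between. The buffer $b$ rules out all votes not of Type~1, and the candidate
$v$ rules out the Type-1 vote of each $v\in W$. So the $r$ votes belong to
vertices of $G-W$. Their sets $E_v$ are pairwise disjoint, since no edge is
passed twice. Hence these $r$ vertices are independent.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Kemeny Voter Control with Complete Votes}

The following result goes beyond Theorem~\ref{thm:main} and is not needed for
it. The obstacle noted in~\cite{fhhn,fh21} is that an arc corresponds to two
complete votes. We get around it by forcing the chair to use the whole budget,
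so that one of the two votes can be supplied in advance.

\begin{theorem}
Kemeny-CCAV and Kemeny-CCDV are \sigmatwo-complete.
\end{theorem}

\begin{proof}
Membership is Observation~\ref{obs:upper}. Let $L$ be a ranking of the nodes of
$\Gamma$ in which each $v\in V$ is directly above $v'$. For $v\in V$, let $S_v$
be the reverse of $L$, except that $v$ stays above $v'$. Together, $L$ and
$S_v$ give $v$ margin 2 over $v'$ and tie all other pairs. Let $P$ be an even
number of McGarvey votes that give margin 2 to each arc of $\Gamma_V^-$ and tie
all other pairs.

For a set $W$ of $k$ vertices, take $P$, $s$ copies of $L$, and the $s$ votes
$S_v$ with $v\in V-W$. This election gives margin 2 to each arc of $\Gamma_W^-$
and ties all other pairs. By Lemma~\ref{lem:lead}, $p$ wins it if and only if
$W$ is a blocker.

We start from $P$, $s$ copies of $L$, and all the $S_v$, and we insert new
candidates that force the chair to produce such an election. A candidate that
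ties everyone has no effect on whether $p$ wins. If a candidate beats $p$ and
loses to nobody, then $p$ does not win, since moving that candidate to the top
improves any ranking that starts with $p$.

For CCAV, insert $z$ first in the copies of $L$ and in half of $P$, and last in
all other votes. The $S_v$ are the unregistered voters and the limit is $s$. If
$j$ of them are added, $z$ has margin $s-j$ over everyone. So the chair must
add exactly $s$, and then $z$ ties everyone.

For CCDV, let the limit be $k$ and insert $y$ and $z$ to get the votes
$(z>y>S_v)$ and $(L>y>z)$. In half of $P$ put $z$ first and $y$ last, and in
the other half put $y$ first and $z$ last. Then $z$ is first or last in every
vote and has margin $k$ over everyone, and $y$ has margin $k$ over every node.
So the chair must delete exactly $k$ votes, all with $z$ first, after which $z$
ties everyone. If $j$ of these votes are from $P$, then $y$ is left with margin
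$k-(k-j)+j=2j$ over every node. So $j=0$. The deleted votes are thus $k$ of the
$S_v$, and then $y$ ties everyone as well.
\end{proof}

\section{Future Work}

It is conjectured in~\cite{fhhn} that every standard control problem for these
three systems is \sigmatwo-complete. It would be interesting to see whether
equally short reductions cover the cases not treated here, such as candidate
control for Young, voter control for Dodgson, and control by partition.

\begin{thebibliography}{99}
\small

\bibitem{btt89}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
Voting schemes for which it can be difficult to tell who won the election.
\emph{Social Choice and Welfare}, 6(2):157--165, 1989.

\bibitem{btt92}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
How hard is it to control an election?
\emph{Mathematical and Computer Modelling}, 16(8/9):27--40, 1992.

\bibitem{cgk25}
S.~Chaplick, G.~Gutowski, and T.~Krawczyk.
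A note on the complexity of defensive domination.
arXiv:2504.14390, 2025.

\bibitem{dkns01}
C.~Dwork, R.~Kumar, M.~Naor, and D.~Sivakumar.
Rank aggregation methods for the web.
In \emph{Proc.\ WWW}, pages 613--622, 2001.

\bibitem{fh21}
Z.~Fitzsimmons and E.~Hemaspaandra.
Kemeny consensus complexity.
In \emph{Proc.\ IJCAI}, pages 196--202, 2021.

\bibitem{fhhn}
Z.~Fitzsimmons, E.~Hemaspaandra, A.~Hoover, and D.~Narv\'aez.
Very hard electoral control problems.
In \emph{Proc.\ AAAI}, 2019. Full version: arXiv:1811.05438, 2018.

\bibitem{gw25}
C.~Gr\"une and L.~Wulf.
The complexity of blocking all solutions.
arXiv:2502.05348, 2025.

\bibitem{hhr97}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Exact analysis of Dodgson elections: Lewis Carroll's 1876 voting system is
complete for parallel access to NP.
\emph{Journal of the ACM}, 44(6):806--825, 1997.

\bibitem{hsv05}
E.~Hemaspaandra, H.~Spakowski, and J.~Vogel.
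The complexity of Kemeny elections.
\emph{Theoretical Computer Science}, 349(3):382--391, 2005.

\bibitem{kar72}
R.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem{mcg53}
D.~McGarvey.
A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21(4):608--610, 1953.

\bibitem{rsv03}
J.~Rothe, H.~Spakowski, and J.~Vogel.
Exact complexity of the winner problem for Young elections.
\emph{Theory of Computing Systems}, 36(4):375--386, 2003.

\bibitem{rut94}
V.~Rutenburg.
Propositional truth maintenance systems: Classification and complexity analysis.
\emph{Annals of Mathematics and Artificial Intelligence}, 10(3):207--231, 1994.

\bibitem{sto76}
L.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem{wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
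\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
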